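# Bound states and fall to the poles of spin-1/2 particles in the field of the naked singularity of the static q-metric

Claude

*Autonomous unpublished manuscript*

## Abstract

The Dirac Hamiltonian in the static q-metric is studied as a partial differential operator, without freezing the polar angle. For every $q>-1$, $q\neq0$, its deficiency indices are infinite in each azimuthal mode. Hence no quantum barrier shields the singularity, contrary to what effective potentials have suggested for oblate sources. A self-adjoint Hamiltonian with the reflecting (MIT bag) condition at the singularity is constructed, and it is proved to have stationary bound states if and only if the source is prolate.

For all $-1<q<0$ there are infinitely many levels in each mode, and their asymptotic number is found. For all $q>0$ the spectrum of every self-adjoint extension is the whole real axis. The bag Hamiltonian then has no eigenvalues, and particles with $|E|<m$ fall, in the time mean, to the poles.

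## Introduction

The simplest static vacuum field with a mass quadrupole moment is the Zipoy–Voorhees solution [2], or q-metric. In units $\hbar=c=1$,

$$ds^2=f^{1+q}dt^2-f^{-q}\left[a\left(\frac{dr^2}{f}+r^2d\theta^2\right)+r^2\sin^2\theta\,d\varphi^2\right],\tag{1}$$

$$f=1-\frac{r_0}{r},\qquad a=\left(1+\frac{r_0^2\sin^2\theta}{4r^2f}\right)^{-q(2+q)}.$$

The source is prolate for $-1<q<0$ and oblate for $q>0$. In both cases $r=r_0$ is a naked singularity, whose geometry was described by Kodama and Hikida [3]. We consider a Dirac particle of mass $m>0$ in the region $r>r_0$.

Neznamov and Shemarulin [1] examined this problem with radial effective potentials in which $\theta$ is a parameter. They argued that bound states are possible for $-1<q<q_{\lim}$, with an undetermined $q_{\lim}<0$, and that the particle falls to the singularity for $q_{\lim}<q<0$. For $q>0$ they found an infinite barrier away from the poles and a few other angles. They left the effect of these exceptions to a more exact treatment.

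Later, Gurtug, Halilsoy and Mangut [4] applied the Horowitz–Marolf criterion [5] to the Klein–Gordon equation, also at fixed $\theta$, and found the singularity quantum singular in the equatorial plane. Rigorous spectral results for Dirac particles are known for spherically symmetric naked singularities [6]–[8], where the variables separate. We know of no such result for (1).

Let $H_{\min}$ be the closure of the Dirac Hamiltonian on smooth spinors with compact support in $r>r_0$. Let $k\in\mathbb Z+\frac12$ be the azimuthal quantum number. Let $H_B$ be the extension with the bag condition at $r=r_0$, which is defined and shown to be self-adjoint in Section 2. We prove the following.

**Theorem 1.** For $q>-1$, $q\ne0$, the deficiency indices of $H_{\min}$ are $(\infty,\infty)$ in every mode $k$.

**Theorem 2.** Let $q>0$.

(a) Every self-adjoint extension of $H_{\min}$ has spectrum $\mathbb R$.

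(b) $H_B$ has no eigenvalues.

(c) Let a state belong to the spectral subspace of $H_B$ for $(-m,m)$. The time-averaged probability of finding the particle outside any given neighbourhood of the poles $r=r_0$, $\theta=0,\pi$ tends to zero.

**Theorem 3.** Let $-1<q<0$. The essential spectrum of $H_B$ is $(-\infty,-m]\cup[m,\infty)$. The eigenvalues are nonzero and symmetric about zero. Let $\mathcal N(E)$ count those in $(0,E)$ with multiplicity, and let $\mathcal N_k(E)$ be the count in the mode $k$. As $E\uparrow m$,

$$\mathcal N(E)\sim\frac23\,\nu^3,\qquad \mathcal N_k(E)\sim\nu^2,\qquad \nu=\frac{(1+q)\,r_0m^2}{2\sqrt{m^2-E^2}}.\tag{2}$$

Section 1 writes the Hamiltonian in coordinates where only multiplication operators obstruct the separation of variables. Section 2 proves Theorem 1 and constructs $H_B$. Section 3 analyses the spectrum for oblate and prolate sources. Section 4 discusses cosmic censorship and the effective potentials of [1].

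## 1. Dirac Hamiltonian of the q-metric in bipolar coordinates

Put

$$r=\frac{r_0}{2}(1+\cosh u),\qquad \tau+i\psi=\ln\tanh\frac{u+i\theta}{2}.\tag{3}$$

The meridional half-plane becomes the strip $S=\{\tau\in\mathbb R,\ 0<\psi<\pi/2\}$. The singularity is $\psi=\pi/2$ and the poles are $\tau=\pm\infty$. The axis is $\psi=0$, with spatial infinity at $\tau=\psi=0$. The functions $\tan\psi$ and $-\tanh\tau$ are the coordinates $X,Y$ of [3].

With $\Delta=(\sinh^2\tau+\sin^2\psi)^{1/2}$, we have

$$\cosh u=\frac{\cosh\tau}{\Delta},\quad \sinh u=\frac{\cos\psi}{\Delta},\quad \sin\theta=\frac{\sin\psi}{\Delta},\quad du^2+d\theta^2=\frac{d\tau^2+d\psi^2}{\Delta^2}.$$

Also $dr^2/f=r^2du^2$, $f^{1/2}=\cos\psi/(\cosh\tau+\Delta)$ and $a^{1/2}=\cos^{q(2+q)}\psi$. Substitution in (1) gives

$$ds^2=N^2(dt^2-h),\qquad h=P^2\left(d\tau^2+d\psi^2+w^{-2}d\varphi^2\right),\tag{4}$$

$$N=\left(\frac{\cos\psi}{\cosh\tau+\Delta}\right)^{1+q},\quad P=\frac{r_0}{2}\,p\,\frac{(\cosh\tau+\Delta)^{2+2q}}{\Delta^2},\quad p=\cos^{q^2-1}\psi,\quad w=\frac{\cos^{q(2+q)}\psi}{\sin\psi}.\tag{5}$$

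The function $w$ does not depend on $\tau$, so $\partial_\tau$ is a conformal Killing field of space. Conformal symmetries of static vacuum fields were studied in [9].

By conformal covariance, the Hamiltonian is $D_h+mN\beta$ in $L^2(h)$, where $D_h$ is the massless Dirac operator of $h$. Moreover $D_h=P^{-2}\hat DP$, where $\hat D$ belongs to the metric in parentheses in (4). In the frame along the coordinate lines,

$$\hat D=w^{1/2}(-i\alpha_1\partial_\tau-i\alpha_2\partial_\psi-iw\alpha_3\partial_\varphi)w^{-1/2}.$$

Here $\alpha_j,\beta$ are the usual anticommuting Hermitian matrices. We multiply the spinor by $Pw^{-1/2}$ and expand in $e^{ik\varphi}$. Then

$$H=P^{-1}L+mN\beta,\qquad L=-i\alpha_1\partial_\tau+A,\qquad A=\bigoplus_kA_k,\quad A_k=-i\alpha_2\partial_\psi+kw\alpha_3.\tag{6}$$

Let $\mathcal K=\bigoplus_kL^2((0,\pi/2);\mathbb C^4)$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R;\mathcal K)$ and $\|\chi\|_V=\|V^{1/2}\chi\|$. Scalar products are antilinear in the first argument, and $\nabla=(\partial_\tau,\partial_\psi)$. The physical Hilbert space $\mathcal H$ has the norm $\|\cdot\|_P$.

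The axis has codimension two, and therefore zero $H^1$ capacity. So $H_{\min}$ is the direct sum over $k$ of the closures of (6) on $C_c^\infty(S)$.

The functions $p$ and $w$ are integrable at $\psi=\pi/2$, because $q\ne0$ and $q>-1$. From (5),

$$P\ge c\,p\,e^{2q|\tau|}\ \text{ everywhere},\qquad P\le C_R\,p\,e^{2q|\tau|}\ \text{ for } r\le R.\tag{7}$$

The region $r\ge2r_0$ is bounded in $\tau$ and separated from $\psi=\pi/2$, and $|\nabla r|\le CP$ there. By (7), the poles are infinite conical ends of $h$ for $q>0$ and finite conical tips for $q<0$. This is the source of the difference between Theorems 2 and 3.

## 2. Boundary conditions at the naked singularity

### 2.1 Deficiency indices

Fix $k$ and put $x=\pi/2-\psi$. Since $w$ is integrable at $x=0$, we can define matrices $Y_j(\psi)$ by

$$A_kY_0=0,\quad Y_0(\pi/2)=1;\qquad A_kY_j=i\alpha_1Y_{j-1},\quad Y_j(\pi/2)=0.$$

Then $Y_j=O(x^j)$. For $g\in C_c^\infty(\mathbb R;\mathbb C^4)$, let $\chi_g$ be $\sum_{j=0}^nY_jg^{(j)}(\tau)$, cut off smoothly near $\psi=0$. Near the singularity,

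$$L\chi_g=-i\alpha_1Y_ng^{(n+1)}=O(x^n).$$

If $2n>q^2-2$, both $\chi_g$ and $P^{-1}L\chi_g$ lie in $\mathcal H$. Hence $\chi_g$ is in the domain of $H_{\min}^*$. Integration by parts gives

$$\operatorname{Im}\langle\chi_g,H_{\min}^*\chi_g\rangle_P=-\frac12\int g^\dagger\alpha_2\,g\,d\tau.\tag{8}$$

By von Neumann's formula, the left side is the difference of the squared norms of the two deficiency components of $\chi_g$. The right side is positive definite on the infinite-dimensional space $\alpha_2g=-g$, and negative definite on $\alpha_2g=g$. Both deficiency spaces are therefore infinite-dimensional. This proves Theorem 1.

### 2.2 The angular operator

We impose the bag condition [10]

$$B\chi=\chi\ \text{ at }\psi=\pi/2,\qquad B=-i\beta\alpha_2.\tag{9}$$

The theory of this condition in Euclidean domains [11] does not cover the singular coefficients (5), so we give a direct construction.

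The domain of $A_k$ consists of the locally absolutely continuous $\chi\in L^2$ that have $A_k\chi\in L^2$ and satisfy (9). The equation $A_k\chi=F$ reads $\chi'=kw\Gamma\chi+G$, where $\Gamma=-i\alpha_2\alpha_3$ and $G=i\alpha_2F$. Decompose $\chi=\chi_++\chi_-$ with $k\Gamma\chi_\pm=\pm|k|\chi_\pm$. Both $B$ and $\alpha_2$ interchange these two subspaces.

The homogeneous solution for $\chi_-$ behaves as $\psi^{-|k|}$ at the axis and is not square integrable. Put $I(\psi,\psi')=\exp(-|k\int_\psi^{\psi'}w|)$. The unique solution in the domain is

$$\chi_-(\psi)=\int_0^\psi I\,G_-\,d\psi',\qquad \chi_+(\psi)=I(\psi,\tfrac\pi2)\,B\chi_-(\tfrac\pi2)-\int_\psi^{\pi/2}I\,G_+\,d\psi'.\tag{10}$$

Thus $\chi$ is bounded and $\chi_-(0)=0$. The current $\chi^\dagger\alpha_2\chi$ vanishes at both ends, so $A_k$ is symmetric. The kernel in (10) is bounded by 2 and tends to zero almost everywhere as $|k|\to\infty$. Consequently $A$ is self-adjoint and $A^{-1}$ is compact.

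Integrate the inequalities $(|\chi_-|^2)'\le2|\chi||F|$ and $(|\chi_+|^2)'\ge-2|\chi||F|$, and use $|\chi_+|=|\chi_-|$ at $\pi/2$. In each mode we obtain

$$\sup_\psi|\chi|^2\le6\,\|\chi\|_{\mathcal K}\|A\chi\|_{\mathcal K}.\tag{11}$$

The matrix $\alpha_1$ commutes with $B$ and anticommutes with $A$. By Fourier transformation in $\tau$, $L$ is self-adjoint and invertible, and

$$\|L\chi\|^2=\|\partial_\tau\chi\|^2+\|A\chi\|^2.\tag{12}$$

Write $X^s=\operatorname{Dom}|L|^s$, and $X^{-s}$ for its dual. Multiplication by bounded Lipschitz functions on $S$ preserves $X^1$.

Fix $s\in(0,\frac12)$ with $s>(1-q^2)/2$. Then

$$\|p^{1/2}\chi\|_{\mathcal K}\le C\,\||A|^s\chi\|_{\mathcal K},\qquad\text{and hence}\qquad \|\chi\|_p\le C\|\chi\|_{X^s}.\tag{13}$$

For $|q|\ge1$ this is trivial. For $|q|<1$, split the integral at $x=\epsilon$ and apply (11):

$$\|p^{1/2}\chi\|_{\mathcal K}^2\le C\epsilon^{q^2-1}\|\chi\|_{\mathcal K}^2+C\epsilon^{q^2}\|\chi\|_{\mathcal K}\|A\chi\|_{\mathcal K}.$$

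Taking $\epsilon=2^{-j}$ shows that $p^{1/2}$ has norm at most $C2^{j(1-q^2)/2}$ on the spectral subspace $|A|\le2^j$. Summation over dyadic spectral intervals gives (13).

Finally, $\operatorname{Re}[(\beta\chi)^\dagger A_k\chi]=\frac12\partial_\psi(\chi^\dagger B\chi)$. Its integral over $\psi$ is $\frac12|\chi(\pi/2)|^2$. The corresponding term with $\partial_\tau$ is a total derivative. Therefore

$$\operatorname{Re}\langle\beta\chi,L\chi\rangle\ge0\qquad(\chi\in X^1).\tag{14}$$

### 2.3 The self-adjoint bag Hamiltonian

Let $\mathcal T$ consist of the elements of $X^1$ on whose support $|\tau|$ and $r$ are bounded. By (7) and (13), $\mathcal T\subset\mathcal H$. We say that $\chi\in\operatorname{Dom}D$ and $D\chi=F$ if

$$\chi,F\in\mathcal H,\qquad\|\chi\|<\infty,\qquad\langle L\xi,\chi\rangle=\langle\xi,F\rangle_P\ \text{ for all }\xi\in\mathcal T.\tag{15}$$

The last condition contains (9) in weak form. The condition $\|\chi\|<\infty$ prescribes regularity at the poles. We define $H_B=D+mN\beta$. Since $0<N<1$, it suffices to prove that $D$ is self-adjoint.

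*Symmetry.* Let $\eta$ be a real Lipschitz cutoff on whose support $|\tau|$ and $r$ are bounded. By (15),

$$L(\eta\chi)=\eta PF-i(\alpha\cdot\nabla\eta)\chi\quad\text{in }X^{-1}.$$

By (7) and the dual of (13), the right side lies in $X^{-s}$. Hence

$$\|\eta\chi\|_{X^{1-s}}\le C_\eta(\|F\|_P+\|\chi\|).\tag{16}$$

Since $1-s>\frac12$, the pairing $\langle\eta\chi,L(\eta\chi)\rangle$ is defined and real. Thus

$$\operatorname{Im}\langle\eta^2\chi,F\rangle_P=\langle\eta\chi,(\alpha\cdot\nabla\eta)\chi\rangle.$$

Take $\eta=\eta_0(\tau/n)\eta_0(r/n)$, where $\eta_0\in C_c^\infty$ equals 1 near zero. The right side is at most $Cn^{-1}(\|\chi\|^2+\|\chi\|_P^2)$ in modulus. So $\langle\chi,D\chi\rangle_P$ is real, and $D$ is symmetric.

*A uniform estimate.* Put $P_n=\min(n,\max(P,1/n))$. We claim that, with $C$ independent of $n$,

$$\|\chi\|\le C\left(\|\chi\|_{P_n}+\|L\chi\|_{1/P_n}\right)\qquad(\chi\in X^1).\tag{17}$$

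For $0<q\le1$ this holds because $P$ is bounded below.

For $q<0$, take $\eta(r)$ equal to 1 for $r\le2r_0$ and to 0 for $r\ge3r_0$. On the support of $\eta$ we have $P_n\le Cp$. Where $\eta\ne1$ we have $P_n\ge c$. The right side of (17) therefore controls both $\|(1-\eta)\chi\|$ and $\|L(\eta\chi)\|_{X^{-s}}$. The latter controls $\|\eta\chi\|$.

For $q>1$, put

$$\epsilon(\tau)=\epsilon_0e^{-2q|\tau|/(q^2-1)},\qquad\zeta=\zeta_0(x/\epsilon(\tau)),$$

where $\zeta_0$ decreases from 1 on $[0,1]$ to 0 on $[2,\infty)$. For small $\epsilon_0$, (7) gives $P_n\le C$ on the support of $\zeta$, and $P_n\ge c(\epsilon_0)>0$ where $\zeta\ne1$. At fixed $\tau$, the function $\zeta\chi$ is supported in an interval of length $2\epsilon$. By (11) and (12),

$$\|\zeta\chi\|\le12\|A(\epsilon\zeta\chi)\|\le12\|L(\epsilon\zeta\chi)\|\le C\|L\chi\|_{1/P_n}+12\big\||\nabla(\epsilon\zeta)|\,\chi\big\|.$$

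Here $|\nabla(\epsilon\zeta)|\le C\epsilon_0\zeta+C|\zeta_0'(x/\epsilon)|$. For small $\epsilon_0$ the first term is absorbed on the left. The second is supported where $P_n\ge c$. This proves (17).

*Surjectivity of $D\mp i$.* Let $F$ have finitely many modes, each in $C_c^\infty(S)$. The operator $P_n^{-1}L$ is self-adjoint on $X^1$ in the norm $\|\cdot\|_{P_n}$, which is equivalent to $\|\cdot\|$. So $(L\mp iP_n)\chi_n=P_nF$ has a solution $\chi_n\in X^1$. For large $n$ it satisfies

$$\|\chi_n\|_{P_n}\le\|F\|_P,\qquad\|L\chi_n\|_{1/P_n}\le2\|F\|_P.$$

By (17), along a subsequence $\chi_n\to\chi$ and $P_n^{1/2}\chi_n\to P^{1/2}\chi$ weakly. For $\xi\in\mathcal T$, dominated convergence gives $P_n^{1/2}\xi\to P^{1/2}\xi$ strongly. Hence $\chi\in\operatorname{Dom}D$, and

$$(D\mp i)\chi=F,\qquad\|\chi\|+\|\chi\|_P\le C\|F\|_P.\tag{18}$$

By density, (18) is solvable for every $F\in\mathcal H$. Thus $D$ is self-adjoint, and $H_B$ is a self-adjoint extension of $H_{\min}$ that preserves each mode.

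By (14), $\operatorname{Re}\langle\beta\chi_n,F\rangle_{P_n}\ge0$. Passing to the same limits gives $\operatorname{Re}\langle\beta\chi,D\chi\rangle_P\ge0$ on $\operatorname{Dom}D$. It follows that

$$\operatorname{Re}\langle\beta\chi,H_B\chi\rangle_P\ge m\langle\chi,N\chi\rangle_P,\tag{19}$$

so zero is not an eigenvalue of $H_B$. The matrix $\beta\alpha_1\alpha_2\alpha_3$ commutes with $B$ and anticommutes with $H_B$. The spectrum is therefore symmetric in each mode.

### 2.4 Localization of states

*Bounded regions.* Since $A^{-1}$ is compact, a bounded subset of $X^{1-s}$ supported in $|\tau|\le T$ is precompact in $X^s$. Together with (13), (16) and (18), this shows that

$$1_{\{r\le R,\ |\tau|\le T\}}(H_B-i)^{-1}\ \text{ is compact.}\tag{20}$$

For $q<0$, (20) also holds with $T=\infty$. Indeed, $P\le C_Rp$ for $r\le R$, so the constant in (16) is uniform in the range of $\tau$. By (7) and (13), the part $|\tau|>T$ then has norm $O(e^{qT})$.

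*Large distances.* In the Cartesian coordinates $\mathbf x$ built from $r,\theta,\varphi$, we have $h_{ij}=\delta_{ij}+O(r^{-1})$, with derivatives $O(r^{-2})$. Use the axially symmetric frame $h^{-1/2}$ and absorb the volume factor in the spinor. This maps $\chi$ unitarily to $\Psi\in L^2(d^3x)$, and the mode $k$ to the sector $J_z=k$. In this representation

$$D=-i\alpha\cdot\nabla_{\mathbf x}+O(r^{-1})\nabla_{\mathbf x}+O(r^{-2}).$$

For large $R$, the elements of $\operatorname{Dom}H_B$ supported in $r\ge R$ are exactly the $H^1$ spinors with that support. This follows from elliptic regularity and the zero capacity of the axis.

We also have

$$\{D,N\beta\}=[D,N]\beta=O(r^{-2}),\qquad m^2N^2=m^2-\frac{2Z}{r}+O(r^{-2}),\qquad Z=\tfrac12(1+q)r_0m^2.$$

Define the forms

$$\mathfrak q[\chi]=\|H_B\chi\|_P^2-m^2\|\chi\|_P^2,\quad \mathfrak c[\Psi]=\int\Big(|\nabla_{\mathbf x}\Psi|^2-\frac{2Z}{r}|\Psi|^2\Big)d^3x,\quad \mathfrak e[\Psi]=\int\Big(|\nabla_{\mathbf x}\Psi|^2+\frac{|\Psi|^2}{r}\Big)d^3x.$$

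Expanding the square shows that, for every $\epsilon>0$ and all sufficiently large $R$,

$$|\mathfrak q[\chi]-\mathfrak c[\Psi]|\le\epsilon\,\mathfrak e[\Psi]\qquad\text{if }\operatorname{supp}\chi\subset\{r\ge R\}.\tag{21}$$

*Energies in the gap.* Let $0<E<E'<m$, and let $\Pi$ be the spectral projector of $H_B$ for $[-E,E]$. Let $\eta_R(r)$ rise from 0 at $r=R$ to 1 at $r=2R$, so that $\|[H_B,\eta_R]\|\le C/R$. For large $R$, (21) gives

$$E'\|\eta_R\Pi\chi\|_P\le\|H_B\eta_R\Pi\chi\|_P\le\left(E\|\eta_R\Pi\|+C/R\right)\|\chi\|_P.$$

Hence $\|\eta_R\Pi\|\to0$ as $R\to\infty$. Combining this with (20),

$$1_{\{|\tau|\le T\}}\Pi\ \text{ is compact for } q\neq0,\qquad \Pi\ \text{ is compact for }q<0.\tag{22}$$

## 3. Analysis of the spectrum

### 3.1 Oblate source, $q>0$

Fix $E\in\mathbb R$, a mode $k$, a function $g\in C_c^\infty(\mathbb R^2)$ and a spinor $e_0$ with $\alpha_1e_0=e_0$. Put $\Lambda=P(\sigma,\pi/4)$, which tends to infinity with $\sigma$. Consider

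$$\chi_\sigma=g\big(\Lambda^{1/2}(\tau-\sigma),\ \Lambda^{1/2}(\psi-\pi/4)\big)\,e^{iE\Lambda\tau}e_0.$$

On its support $P/\Lambda=1+O(\Lambda^{-1/2})$. Therefore

$$\|(H_{\min}-E)\chi_\sigma\|_P\le C\big(\Lambda^{-1/2}+e^{-(1+q)\sigma}\big)\|\chi_\sigma\|_P.$$

This proves Theorem 2(a).

We turn to (b). The argument follows the Balslev–Simon scheme [12] of complex scaling and the Phragmén–Lindelöf principle. Here dilations are replaced by shifts of $\tau$ near one pole, and the analyticity of the eigenfunction has to be proved from the equation.

Suppose $H_B\chi=E\chi$, with $\chi$ in a single mode. By (19), $E\ne0$. Put $\mathcal B=-i\alpha_1A$, which is self-adjoint with $|\mathcal B|=|A|$. For $\tau>\tau_1$, with $\tau_1$ large,

$$\partial_\tau\chi=\mathcal B\chi+i\alpha_1W(\tau)\chi,\qquad W=P(E-mN\beta)=2r_0E\,p\,e^{2q\tau}\big(1+U(\tau)\big).\tag{23}$$

We have $4\Delta^2=e^{2\tau}(1-2e^{-2\tau}\cos2\psi+e^{-4\tau})$. By (5), the matrix $U$ is thus holomorphic for $\operatorname{Re}\tau>\tau_1$. It tends to zero as $\operatorname{Re}\tau\to\infty$, uniformly in $\psi$ and $\operatorname{Im}\tau$.

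*Step 1. Analytic continuation.* Let $\mathcal Y=\operatorname{Dom}|A|^s$. By (13), $W(\tau):\mathcal Y\to\mathcal Y^*$ is bounded and holomorphic. By (16), $\chi$ is locally square integrable with values in $\mathcal Y$.

Let $Q_\pm$ be the positive and negative spectral projectors of $\mathcal B$. Solving (23) in an eigenbasis of $\mathcal B$ gives, for $\tau_-<\tau<\tau_+$,

$$\begin{aligned}\chi(\tau)={}&e^{(\tau-\tau_-)\mathcal B}Q_-\chi(\tau_-)+\int_{\tau_-}^{\tau}e^{(\tau-\tau')\mathcal B}Q_-\,i\alpha_1W\chi\,d\tau'\\&+e^{(\tau-\tau_+)\mathcal B}Q_+\chi(\tau_+)-\int_{\tau}^{\tau_+}e^{(\tau-\tau')\mathcal B}Q_+\,i\alpha_1W\chi\,d\tau'.\end{aligned}\tag{24}$$

For almost every choice of the endpoints, $\chi(\tau_\pm)\in\mathcal Y$.

Now let $\tau$ range over the closed complex square with diagonal $[\tau_-,\tau_+]$, and integrate along straight segments. The kernels have norm at most $C|\tau-\tau'|^{-2s}$ from $\mathcal Y^*$ to $\mathcal Y$, and $2s<1$. For a short diagonal, the right side of (24) is therefore a contraction on continuous $\mathcal Y$-valued functions holomorphic inside the square. It is also a contraction on $L^2([\tau_-,\tau_+];\mathcal Y)$. The holomorphic fixed point thus extends $\chi$, and it solves (23).

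The admissible length of the diagonal is uniform on compact subsets of $\operatorname{Re}\tau>\tau_1$ and does not depend on $\chi$. Repeating the construction on successive horizontal lines extends $\chi$ to the sector $|\operatorname{Im}\tau|<\operatorname{Re}\tau-\tau_1$.

*Step 2. Square integrability on shifted lines.* Fix

$$\frac{\pi}{4q}<\varrho_0<\varrho_1<\varrho_2<\varrho_3<\frac{\pi}{2q},$$

and define $J_\sigma(\lambda,\mu)=\langle\chi(\sigma+\bar\lambda),\alpha_1\chi(\sigma+\mu)\rangle_{\mathcal K}$. For large $\sigma$ it is holomorphic near the bidisc $|\lambda|,|\mu|\le\varrho_3$.

For real $\lambda,\mu$, differentiate in $\sigma$ using (23). The terms with $A$ cancel, since (23) implies $\chi(\tau)\in\operatorname{Dom}|A|^{1-s}$. Also $J_\sigma$ is integrable in $\sigma$, because $\|\chi\|<\infty$. Hence

$$iJ_{\sigma_0}(\lambda,\mu)=\int_{\sigma_0}^\infty\big\langle\chi(\sigma+\lambda),\,[W(\sigma+\mu)-W(\sigma+\lambda)]\,\chi(\sigma+\mu)\big\rangle\,d\sigma.\tag{25}$$

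For real $\lambda$, the function $v_\lambda(\sigma)=e^{q\sigma}p^{1/2}\chi(\sigma+\lambda)$ belongs to $L^2((\sigma_0,\infty);\mathcal K)$. Dividing (25) by $2r_0E(e^{2q\mu}-e^{2q\lambda})$ gives

$$K(\lambda,\mu)=\langle v_\lambda,(1+\mathcal E(\lambda,\mu))v_\mu\rangle,\qquad \mathcal E=\frac{e^{2q\mu}U(\sigma+\mu)-e^{2q\lambda}U(\sigma+\lambda)}{e^{2q\mu}-e^{2q\lambda}},\tag{26}$$

where $K$ is the quotient of the left side. In the bidisc, the denominator has only a simple zero at $\lambda=\mu$, and both numerators vanish there. So $K$ and $\mathcal E$ are holomorphic and bounded. The supremum $\epsilon_1$ of $\|\mathcal E\|$ is as small as we please when $\sigma_0$ is large.

That positivity of a kernel can force analytic continuation is a classical idea [13]. We need a version that allows the perturbation $\mathcal E$.

Choose distinct real nodes $\lambda_0,\dots,\lambda_n$ of modulus at most $\varrho_3-\varrho_2$. Put $b_j=\varrho_1^{\,j}\|v[\lambda_0,\dots,\lambda_j]\|$, where brackets denote divided differences. Take the $j$-th divided difference of (26) in each variable. By the Leibniz rule, the term with $\mathcal E$ becomes

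$$\sum_{l,l'\le j}\big\langle v[\lambda_0,\dots,\lambda_l],\ \mathcal E[\lambda_l,\dots,\lambda_j;\,\lambda_{l'},\dots,\lambda_j]\ v[\lambda_0,\dots,\lambda_{l'}]\big\rangle.$$

Estimating the divided differences of $K$ and $\mathcal E$ by Cauchy's formula, we find

$$b_j^2\le C+\epsilon_1\frac{\varrho_3^2}{\varrho_2^2}\Big(\sum_{l\le j}(\varrho_1/\varrho_2)^{j-l}b_l\Big)^2\le C+\frac12\max_{l\le n}b_l^2.$$

The last inequality holds once $\sigma_0$ is fixed large enough, and $C$ does not depend on $n$ or on the nodes. Thus $b_n^2\le2C$.

Let the nodes tend to zero. Fatou's lemma gives $\|e^{q\sigma}p^{1/2}\partial_\sigma^n\chi\|\le C\,n!\,\varrho_1^{-n}$ on $\sigma>\sigma_0$. Summing the Taylor series,

$$\sup_{|y|\le\varrho_0}\int_{\sigma_0}^\infty e^{2q\sigma}\|p^{1/2}\chi(\sigma+iy)\|_{\mathcal K}^2\,d\sigma<\infty.\tag{27}$$

*Step 3. Decay on one line.* For real $\tau$, the function $\chi_*=\chi(\tau+i\pi/4q)$ solves

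$$L\chi_*=W_*\chi_*,\qquad W_*=2ir_0E\,p\,e^{2q\tau}(1+o(1)).$$

Let $\Omega(\ell)\subset S$ be the disc of radius $\ell$ centred at $(\sigma,\pi/4)$, with $\sigma$ large. For $\xi\in H^1$ supported in $\Omega(\pi/8)$, the imaginary part of $\langle\xi,(L-W_*)\xi\rangle$ gives

$$\|(L-W_*)\xi\|\ge c_1e^{2q\sigma}\|\xi\|.$$

Apply this to $\xi=\eta e^{\phi}\chi_*$. Here $\eta$ is supported in $\Omega(\pi/8)$ and equals 1 on $\Omega(\pi/12)$. The Agmon weight $\phi$ is $\frac12c_1e^{2q\sigma}$ times the distance to the complement of $\Omega(\pi/12)$. The term with $\nabla\phi$ is absorbed, and $\phi=0$ on the support of $\nabla\eta$. By (27),

$$\|\chi_*\|_{L^2(\Omega(\pi/24))}\le C\exp(-c_2e^{2q\sigma}).\tag{28}$$

*Step 4. Vanishing of $\chi$.* Take a smooth $\xi$ supported in the disc of radius $\pi/24$ about $(0,\pi/4)$, and put

$$\Phi(\tau)=\int\langle\xi(\sigma),\chi(\tau+\sigma)\rangle_{\mathcal K}\,d\sigma,\qquad z=e^{\gamma\tau},\qquad\gamma=\frac{\pi}{2\varrho_0}<2q.$$

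By (27), $\Phi$ is a bounded holomorphic function of $z$ in a half-plane $\operatorname{Re}z\ge z_0$. By (28), it decays as $\exp(-c_2|z|^{2q/\gamma})$ along an interior ray.

For any $b>0$, the function $e^{b(z-z_0)}\Phi$ is bounded on this ray and on the boundary line. The ray divides the half-plane into two angles smaller than $\pi$, so the function is bounded in both by the Phragmén–Lindelöf principle. Its modulus then cannot exceed its boundary supremum, which is independent of $b$. Letting $b\to\infty$ gives $\Phi=0$.

Since $\xi$ is arbitrary, $\chi$ vanishes on an open subset of $S$. The system $L\chi=W\chi$ is elliptic with real-analytic coefficients in $S$, so $\chi=0$. This proves (b).

For (c) we use the RAGE theorem [14]: if $H$ has no eigenvalues and $K_0$ is compact, the time mean of $\|K_0e^{-itH}\chi\|^2$ tends to zero. By (22) it applies to $K_0=1_{\{|\tau|\le T\}}\Pi$. As $E\uparrow m$, the ranges of $\Pi$ exhaust a dense subset of the spectral subspace for $(-m,m)$. For $\chi$ in that subspace and every $T$, therefore,

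$$\lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}\|1_{\{|\tau|\le T\}}e^{-itH_B}\chi\|_P^2\,dt=0.\tag{29}$$

The sets $|\tau|>T$ shrink to the poles as $T\to\infty$. Theorem 2 is proved.

### 3.2 Prolate source, $-1<q<0$

By (22), the spectrum of $H_B$ in $(-m,m)$ is discrete. Free wave packets of growing width, placed at $r\to\infty$, are Weyl sequences for every $|E|\ge m$. This determines the essential spectrum. The symmetry and the absence of a zero level were proved in Section 2.3. It remains to prove (2).

Put $\kappa^2=m^2-E^2$. For a form $\mathfrak a$, let $n(\mathfrak a)$ be the largest dimension of a subspace on whose unit vectors $\mathfrak a<-\kappa^2$. By the spectral theorem, $n(\mathfrak q)=2\mathcal N(E)$.

Fix a small $\epsilon>0$, take $R$ large, and put $\mathfrak c_\pm=\mathfrak c\pm2\epsilon\mathfrak e$ on $H^1(\mathbb R^3;\mathbb C^4)$. Choose smooth functions of $r/R$ with $\eta_1^2+\eta_2^2=1$, $\eta_1=0$ for $r\ge2R$, and $\eta_2=0$ for $r\le R$. The IMS localization formula [14] reads

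$$\mathfrak q[\chi]=\sum_{j=1,2}\big(\mathfrak q[\eta_j\chi]-\langle\eta_j\chi,V\eta_j\chi\rangle_P\big),\qquad V=\sum_j|d\eta_j|_h^2\le\frac{C}{r^2}.\tag{30}$$

By (20) with $T=\infty$, the form with $j=1$ is negative only on subspaces of dimension at most some $C_R$, independent of $\kappa$. By (21), the form with $j=2$ is at least $\mathfrak c_-$. Hence $n(\mathfrak q)\le n(\mathfrak c_-)+C_R$.

Apply the same localization to $\mathfrak c_+$. The inner part again contributes at most a constant, now by Rellich's theorem. By (21), the outer part is at least $\mathfrak q$. Altogether,

$$n(\mathfrak c_+)-C_R\le2\mathcal N(E)\le n(\mathfrak c_-)+C_R.\tag{31}$$

All these operations preserve $k$, so (31) also holds in each mode.

The Coulomb form $\mathfrak c$ has the eigenvalues $-Z^2/n^2$. Their multiplicity is $4n^2$ in total, and $4(n-|k|)$ in the sector $J_z=k$ when $n>|k|$. With $\nu=Z/\kappa$, this gives $n(\mathfrak c)\sim\frac43\nu^3$ in total and $n(\mathfrak c)\sim2\nu^2$ in each sector.

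The forms $\mathfrak c_\pm$ are also of Coulomb type, and their coefficients tend to those of $\mathfrak c$ as $\epsilon\to0$. Letting first $\kappa\to0$ and then $\epsilon\to0$ in (31) yields (2). Theorem 3 is proved.

## 4. Cosmic censorship and the effective potentials

In the sense of [5], a singularity is invisible to a quantum particle when the evolution is unique without boundary conditions. This holds for $q=0$, where $h$ is complete and Chernoff's theorem [15] gives essential self-adjointness. By Theorem 1 it fails for every other $q>-1$, in every mode. According to (8), probability can flow through any part of the singularity. The oblate singularity is thus not shielded from Dirac particles.

The disagreement with [1] can be traced. We use the notation of that paper, in which $\rho=mr$, $2\alpha=mr_0$, $m_\varphi=k$, and $F(\theta)$ is an angular factor.

In Eqs. (21), (22) of [1], the term with $m_\varphi$ carries the factor $f^{(1+2q)/2}$. In Eqs. (27), (30) this factor is missing. Without it, for $q>0$, the term has magnitude $|m_\varphi F|/(\rho f^{1+q})$ near the singularity. Half its square is exactly the barrier in Eq. (32) of [1]. With the factor restored, the square is only $O((\rho-2\alpha)^{-1})$.

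The inverse-square terms of [1] come from the choice of radial variable. At fixed $\theta\neq0,\pi$, the distance to the singularity along the radius, in the metric $h$, behaves as $(\rho-2\alpha)^\mu$ with $\mu=q^2/2$. Rewrite a free wave equation in this distance in terms of $\rho$, and remove the first derivative. This produces the potential

$$\frac{\mu^2-1}{8(\rho-2\alpha)^2}=\frac{q^4-4}{32(\rho-2\alpha)^2}.\tag{32}$$

The coefficient $(4-q^4)/32$ reproduces Table 2 of [1], for example $63/512$ at $q=-1/2$ and $943/8192$ at $q=-3/4$. It changes sign at $q=\sqrt2$, which explains the numerical value $q^*\approx\sqrt2$ reported there. Since (32) arises for free motion, it is not evidence of a barrier.

The attraction at the poles for $q>0$ was noticed in [1], but was expected to matter little. Theorem 2 shows that the poles fill the whole mass gap with spectrum, whatever boundary condition is chosen. This is consistent with [3], where the poles were found to be degenerate horizons for $q=1$, $q=2$ and $q\ge3$.

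## Conclusions

For every $q>-1$, $q\ne0$, the motion of a Dirac particle in the q-metric requires a boundary condition at the naked singularity. With the bag condition, the existence of stationary bound states is decided by the sign of $q$.

For a prolate source, each azimuthal mode has infinitely many levels, distributed according to (2). This holds in the entire interval $-1<q<0$, so the threshold $q_{\lim}$ of [1] is zero.

For an oblate source, no self-adjoint Hamiltonian has an isolated level. The bag Hamiltonian has no normalizable stationary state at any energy, and particles with $|E|<m$ fall to the poles in the sense of (29).

Theorems 1 and 2(a) do not depend on the boundary condition. The other statements are proved for $H_B$. Embedded eigenvalues of other extensions and the absolute continuity of the spectrum are not treated here.
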